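\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{imptheorem}[theorem]{Imported Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ReLU}{ReLU}

\title{A quantum-inspired proof of a width-free generalization bound for deep networks}
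\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Rademacher complexity of deep networks in terms of the spectral norms and stable ranks of their weight matrices.
For ReLU networks of depth $L$ on the unit ball, with $\|\bv{W}_j\|\le 1$ and $\|\bv{W}_j\|_\F\le\rho_j$, the complexity on $m$ examples is $\widetilde{O}(\sum_j\rho_{j-1}\rho_j/\sqrt{m})$, where $\rho_0=1$.
The bound does not depend on the width or the input dimension, and it extends to every Lipschitz activation at a cost logarithmic in the width.
Previous width-free bounds were exponential in the depth [Golowich, Rakhlin, and Shamir; 2018] or decayed as $m^{-1/4}$ [Hsu, Ji, Telgarsky, and Wang; 2021].
We also prove a lower bound of $\rho^{2-o(1)}/\sqrt{m}$ when the $\rho_j$ equal $\rho$, so at every fixed depth $L\ge3$ the exponents of both $\rho$ and $m$ are optimal.
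The upper bound adapts a row and column sampling scheme for linear systems, due to [Chen et al.; 2025], to the forward pass of a network.
\end{abstract}

\section{Introduction}

We study feedforward networks
\begin{equation}\label{eqn:network}
f(\bv{x})=\bv{W}_L\,\sigma\big(\bv{W}_{L-1}\cdots\sigma(\bv{W}_1\bv{x})\big),
\qquad \bv{x}\in\R^d,\quad f(\bv{x})\in\R^K,\quad L\ge2,
\end{equation}
where $\sigma$ acts entrywise.
We ask how many examples are needed before the training error of such a network predicts its test error.

Counting parameters gives no information once a network has more weights than examples.
Norm-based bounds measure the size of the weights instead.
The product of the spectral norms is the natural scale, because it bounds the Lipschitz constant of $f$, but spectral norms alone cannot remove the dependence on the width \cite{GRS18,VSS22}.
The product of the Frobenius norms does remove it \cite{NTS15,GRS18}, but this product is typically exponentially larger in $L$.

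The gap between the two norms is measured by the \emph{stable rank} $\|\bv{W}\|_\F^2/\|\bv{W}\|^2$.
In randomized linear algebra, the stable rank often takes the place of the dimension.
For example, the quantum-inspired solver of \cite{CKR25} runs many steps of an iterative method at a cost that is polynomial in the stable rank and the number of steps, quadratic in the inverse accuracy, and independent of the dimensions.
A forward pass is also an iteration, although a nonlinear one.
We show that it can be sampled at a similar cost, and that this yields a generalization bound.

\paragraph{Notation.}
For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_\F$ is the Frobenius norm.
For vectors, $\|\cdot\|$ is the Euclidean norm and $\odot$ is the entrywise product.
We write $\bv{e}_c$ for a standard basis vector and $\bv{1}$ for the all-ones vector.
Each occurrence of $\const$ stands for some positive absolute constant, and $\widetilde{O}$ omits logarithmic factors.

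\subsection{Network class, goal, and margin bounds}

\begin{assumption}[Network class]\label{asm:class}
The activation $\sigma:\R\to\R$ is $1$-Lipschitz and $\sigma(0)=0$.
Inputs satisfy $\|\bv{x}\|\le B$.
The class $\mathcal{F}$ consists of all networks \eqref{eqn:network} whose hidden layers have at most $H$ neurons and whose weights satisfy
\[
\|\bv{W}_j\|\le s_j,\qquad \|\bv{W}_j\|_\F\le\rho_js_j,\qquad j=1,\ldots,L,
\]
where $s_j>0$ and $\rho_j\ge1$ are given.
\end{assumption}

Thus $\rho_j^2$ plays the role of the stable rank of layer $j$. We set
\begin{equation}
\Gamma:=B\prod_{j=1}^Ls_j,\qquad \rho_0:=1,\qquad S:=\sum_{j=1}^L\rho_{j-1}\rho_j\le\sum_{j=1}^L\rho_j^2 .
\end{equation}
We call $\sigma$ \emph{homogeneous} if $\sigma(\alpha u)=\alpha\sigma(u)$ for all $\alpha>0$, as for $\ReLU(u)=\max\{u,0\}$.
Let $H_\sigma:=1$ if $\sigma$ is homogeneous, and $H_\sigma:=2H$ otherwise.

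\begin{problem}\label{prob:main}
Let $\bv{x}_1,\ldots,\bv{x}_m$ be inputs, and let $\psi_1,\ldots,\psi_m:\R^K\to\R$ be losses that are $1$-Lipschitz with respect to $\|\cdot\|_\infty$.
Determine how large the Rademacher complexity
\[
\Rad:=\E\left[\sup_{f\in\mathcal{F}}\frac1m\sum_{i=1}^m\xi_i\,\psi_i(f(\bv{x}_i))\right]
\]
can be, where the $\xi_i$ are independent uniform signs.
\end{problem}

A worst-case bound on $\Rad$ gives a margin bound in the standard way \cite{BM02,BFT17}.
With probability $1-\delta$, the test error of every $f\in\mathcal{F}$ exceeds the fraction of training examples with margin below $\gamma$ by at most $\const\cdot(\Rad/\gamma+\sqrt{\log(2/\delta)/m})$.

\subsubsection{Complexity from a compressed representation}

To bound $\Rad$, it suffices to describe every network approximately by a short string.

\begin{imptheorem}[Dudley's integral; see Lemma A.5 in \cite{BFT17}]\label{thm:dudley}
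Let $T\subset[-1,1]^m$ contain $\bv{0}$.
Let $N(u)$ be the least number of Euclidean balls of radius $u\sqrt{m}$ that cover $T$.
For every $\alpha\in(0,1)$,
\[
\E\left[\sup_{\bv{t}\in T}\frac1m\sum_{i=1}^m\xi_it_i\right]
\le\const\cdot\left(\alpha+\frac1{\sqrt m}\int_\alpha^1\sqrt{\log N(u)}\,\mathrm{d}u\right).
\]
\end{imptheorem}

The rate in $m$ is therefore set by how the length of the description depends on the accuracy $\eps$.
Length $\eps^{-2}$ gives the rate $m^{-1/2}$ up to a logarithm, while length $\eps^{-4}$ gives only $m^{-1/4}$.

\subsection{Past work}

Table~\ref{tab:past} lists the bounds that are closest to ours.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\toprule
 & Bound & Width-free & Polynomial in $L$\\
\midrule
\cite{GRS18} & $\sqrt{L}\,\prod_j\rho_j\big/\sqrt m$ & yes & no\\
\cite{NBS18} & $L\,(H\sum_j\rho_j^2)^{1/2}\big/\sqrt m$ & no & yes\\
\cite{BFT17} & $(\sum_j\beta_j^{2/3})^{3/2}\big/\sqrt m$ & no & yes\\
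\cite{HJTW21} & $(\sum_j\rho_j^{4/5})^{5/4}\big/m^{1/4}$ & yes & yes\\
Theorem~\ref{thm:main} & $\sum_j\rho_{j-1}\rho_j\big/\sqrt m$ & yes & yes\\
\bottomrule
\end{tabular}
\caption{Complexity terms for ReLU networks with $\Gamma=1$.
Logarithmic factors are omitted, as is a further factor $(\sum_j\log\|\bv{W}_j\|_\F)^{1/4}$ in \cite{HJTW21}.
The first row is for scalar outputs.
Here $\beta_j$ is the sum of the row norms of $\bv{W}_j/s_j$, which can be as large as $\sqrt{H}\rho_j$.}
\label{tab:past}
\end{table}

One line of work peels off the layers one at a time and pays a Frobenius norm for each \cite{NTS15,GRS18}.
Sellke \cite{Sel24} refines the factor $\sqrt L$, but the product $\prod_j\rho_j$ remains.
A second line perturbs or covers each weight matrix separately \cite{BFT17,NBS18}.
It avoids the product, but the width returns, either explicitly or through the $\beta_j$.
The compression bounds of \cite{AGNZ18} use noise-stability properties of a trained network on its data, so they address a different question.

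The closest result is that of Hsu, Ji, Telgarsky, and Wang \cite{HJTW21}, who subsample the neurons of every layer.
The number of neurons they keep grows as $\eps^{-2}$ per layer, so the number of weights between two layers grows as $\eps^{-4}$.
This is the source of their slow rate.
Daniely and Granot \cite{DG19,DG24} obtain the rate $m^{-1/2}$ from unbiased random compressions, for smooth activations at constant depth and for Lipschitz activations at depth two.
The lower bounds of \cite{GRS18,VSS22} have order $\rho/\sqrt m$ in our notation.

We are not aware of an answer to the following question.
\begin{quote}
\textbf{Question:} \textit{Do spectral norms and stable ranks control the complexity of a deep network at the rate $m^{-1/2}$, with no dependence on the width and polynomial dependence on the depth? If so, what is the right power of the stable rank?}
\end{quote}

\subsection{Main result and technical overview}

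The answer is yes, and the right power of the stable rank is one.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asm:class}, for all $m\ge2$ and all inputs and losses as in Problem~\ref{prob:main},
\[
\Rad\le\const\cdot\frac{\Gamma S}{\sqrt m}\cdot\log(m)\sqrt{\log^3(m)+\log(KH_\sigma)} .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\sigma=\ReLU$, $K=1$, $L\ge3$, $\rho_1=\cdots=\rho_{L-1}=\rho$, and $H\ge\rho^3$, where $\rho$ is larger than an absolute constant.
For every $m\ge\rho^4$ there are inputs in dimension $d\le2\rho^2$ for which, with each $\psi_i$ the identity,
\[
\Rad\ge\frac{\Gamma\rho^{2-\delta}}{\sqrt m},
\qquad\text{where}\quad\delta\le\const\cdot\frac{\log\log\rho}{\sqrt{\log\rho}} .
\]
\end{theorem}

To compare with Table~\ref{tab:past}, take $s_j$ and $\rho_j$ to be the exact values for a given network.
No row of $\bv{W}_j$ has norm above $s_j$, so $\rho_j^2\le\beta_j$ and hence
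\[
S\le\sum_j\rho_j^2\le\sum_j\beta_j\le\Big(\sum_j\beta_j^{2/3}\Big)^{3/2}.
\]
Up to logarithms, Theorem~\ref{thm:main} is therefore never worse than \cite{BFT17} with zero reference matrices.
It gains a factor $\sqrt L$ when the $\beta_j$ are equal, and a further factor $\sqrt H/\rho$ when $\beta_j=\sqrt H\rho$.
It is also at most the square of the bound of \cite{HJTW21}.
The bound of \cite{GRS18} remains better when almost all $\rho_j$ are close to one.

Our proof follows the plan of \cite{CKR25}.
The iterate is stored as a matrix times a sparse vector, columns are sampled by squared norm, and all rows share one column sample.
One batch size controls accuracy, while a second, much smaller one only has to keep the recursion stable.
Bakshi and Tang \cite{BT24} earlier reduced $\eps^{-4}$ to $\eps^{-2}$ for a linear iteration by sparsifying a sampled matrix.
To pass through $\sigma$, we add a randomized multilevel estimator \cite{Gil08,RG15}; a related device is used for two-layer networks in \cite{DG24}.

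\paragraph{Construction.}
Divide $\bv{x}$ by $B$ and $\bv{W}_j$ by $s_j$.
Replace the activation of layer $j$ by $\sigma_j(u):=\sigma(\Gamma_ju)/\Gamma_j$, where $\Gamma_j=Bs_1\cdots s_j$, and replace $\psi_i(\bv{u})$ by $\psi_i(\Gamma\bv{u})/\Gamma$.
This divides $f$ and $\Rad$ by $\Gamma$ and preserves all Lipschitz constants.
From now on we therefore assume $B=s_j=1$.
The exact forward pass is
\[
\bv{h}_0=\bv{x},\qquad \bv{g}_j=\bv{W}_j\bv{h}_{j-1},\qquad \bv{h}_j=\sigma_j(\bv{g}_j),\qquad f(\bv{x})=\bv{g}_L,
\]
and $\|\bv{g}_j\|\le1$ for every $j$.

For $j=0,\ldots,L-1$, let $p_j$ be a distribution on the neurons of layer $j$ such that
\begin{equation}\label{eqn:p}
p_j(c)>0\qquad\text{and}\qquad\|\bv{W}_{j+1}\bv{e}_c\|^2\le2\rho_{j+1}^2\,p_j(c)\qquad\text{for all }c.
\end{equation}
For $1\le j\le L-1$, define rescaled weights and activations
\[
\omega_j(c,c'):=\frac{(\bv{W}_j)_{c,c'}}{\sqrt{p_j(c)\,p_{j-1}(c')}},
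\qquad
\varphi_{j,c}(u):=\frac{\sigma_j\big(\sqrt{p_j(c)}\,u\big)}{\sqrt{p_j(c)}} .
\]
Each $\varphi_{j,c}$ is $1$-Lipschitz and vanishes at zero.
If $\sigma$ is homogeneous, then $\varphi_{j,c}=\sigma$.

\begin{algorithm}[ht]
\caption{Forward pass with sampled neurons and sampled wires}
\label{alg:main}
\begin{algorithmic}[1]
\Require weights, input $\bv{x}$, distributions $p_j$, batch sizes $C_j$ and $R_j$, number of levels $J$
\For{$i=1,\ldots,C_0$}
\State sample $c_{0,i}\sim p_0$ and set $a_{0,i}=x_{c_{0,i}}/\sqrt{p_0(c_{0,i})}$
\EndFor
\For{$j=1,\ldots,L-1$ and $i=1,\ldots,C_j$}
\State sample a neuron $c=c_{j,i}\sim p_j$
\State sample a level $\ell$, with $\Pr[\ell=k]=2^{-k}$ for $1\le k\le J$ and $\Pr[\ell=0]=2^{-J}$
\For{$n=1,\ldots,2^\ell R_j$}\Comment{one \emph{wire} into $c$}
\State sample $i'$ uniformly from $\{1,\ldots,C_{j-1}\}$
\State round $\omega_j(c,c_{j-1,i'})$ at random to an adjacent integer $w$, preserving its mean
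\State set $Z_n=w\,a_{j-1,i'}$
\EndFor
\State for $0\le k\le\ell$, let $\bar Z_k$ be the average of $Z_1,\ldots,Z_{2^kR_j}$
\State set $a_{j,i}=\varphi_{j,c}(\bar Z_0)$
\If{$\ell\ge1$} add $2^\ell\big(\varphi_{j,c}(\bar Z_\ell)-\varphi_{j,c}(\bar Z_{\ell-1})\big)$ to $a_{j,i}$
\EndIf
\EndFor
\Ensure the sparse vector $\bv{y}_{L-1}$ of \eqref{eqn:y}, which represents the output $\bv{W}_L\bv{y}_{L-1}$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} uses fresh randomness for every sample, and none of its random choices depend on $\bv{x}$.
It represents the preactivations of layer $j+1$ implicitly, as
\begin{equation}\label{eqn:y}
\hat{\bv{g}}_{j+1}:=\bv{W}_{j+1}\bv{y}_j,
\qquad
\bv{y}_j:=\frac1{C_j}\sum_{i=1}^{C_j}\frac{a_{j,i}}{\sqrt{p_j(c_{j,i})}}\,\bv{e}_{c_{j,i}} .
\end{equation}
For a target accuracy $\eps\in(0,1]$, we set $\Lambda:=\log(2S/\eps)$ and
\begin{equation}\label{eqn:params}
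J=\left\lceil\log_2\frac{8L}{\eps^2}\right\rceil,\qquad
R_j=\left\lceil12(J+1)\rho_j^2\right\rceil,\qquad
C_j=\left\lceil\frac{64\,S\rho_{j+1}}{\rho_j\,\eps^2}\right\rceil .
\end{equation}
The batch size $R_j$ depends on $\eps$ only through a logarithm, so the sampled network has few wires.

\begin{lemma}\label{thm:size}
With the parameters \eqref{eqn:params}, Algorithm~\ref{alg:main} samples at most $65S^2/\eps^2$ neurons and, in expectation, at most $\const\cdot S^2\Lambda^2/\eps^2$ wires.
\end{lemma}

\begin{proof}
Since $S\ge\rho_j\rho_{j+1}$, we have $C_j\le65S\rho_{j+1}/(\rho_j\eps^2)$.
Hence
\[
\sum_{j=0}^{L-1}C_j\le\sum_{j=0}^{L-1}C_j\rho_j^2\le\frac{65S^2}{\eps^2}.
\]
A neuron of layer $j$ has on average $\E[2^\ell]R_j\le(J+1)R_j\le13(J+1)^2\rho_j^2$ wires.
Finally, $J\le\const\cdot\Lambda$ because $L\le S$.
\end{proof}

\paragraph{Accuracy.}
Each $a_{j,i}$ is a crude estimate of one activation.
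The multilevel term makes its bias small, and the next layer averages out its noise.
The danger is that the noise feeds on itself and grows exponentially with the depth.
The choice of $R_j$ prevents this.

\begin{theorem}\label{thm:accuracy}
Assume \eqref{eqn:p} and \eqref{eqn:params}. For every $\bv{x}$ with $\|\bv{x}\|\le1$,
\[
\E\|\bv{W}_L\bv{y}_{L-1}-f(\bv{x})\|^2\le\eps^2,
\qquad\text{and}\qquad
\E[a_{j,i}^2]\le16\quad\text{for all }j,i .
\]
\end{theorem}

\begin{remark}
Take $p_j$ to be the average of the uniform distribution and the squared column-norm distribution of $\bv{W}_{j+1}$.
Given sample and query access as in \cite{CKR25}, Algorithm~\ref{alg:main} then evaluates an output of the network to accuracy $\eps$ while reading $\widetilde{O}(S^2/\eps^2)$ weights in expectation, whatever the width.
\end{remark}

\paragraph{Description length.}
A wire is specified by an index in $\{1,\ldots,C_{j-1}\}$ and a small integer.
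The names $c_{j,i}$ of the hidden neurons are never needed, which is why the width disappears.

\begin{theorem}\label{thm:cover}
Suppose $d\le m$ and $\eps\in(0,1]$. There is a set $\mathcal{N}\subset(\R^K)^m$ with
\[
\log|\mathcal{N}|\le\const\cdot\frac{S^2}{\eps^2}\big(\Lambda^3+\log(mKH_\sigma)\big)
\]
such that every $f\in\mathcal{F}$ satisfies $\frac1m\sum_i\|f(\bv{x}_i)-\bv{u}_i\|_\infty^2\le100\eps^2$ for some $(\bv{u}_i)_{i\le m}\in\mathcal{N}$.
\end{theorem}

\paragraph{Lower bound.}
A matrix of stable rank $D$ can hold about $D^2$ bits, but reading one entry of it directly yields a margin of only $D^{-1/2}$.
We store a Reed--Muller codeword in each column, and build the standard local decoder \cite{Yek12} into the remaining layers.
A Hadamard transform lets the input choose which bit to decode.
A link between locally decodable codes and uniform convergence appears in \cite{BDG19}.
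A sign matrix followed by a Hadamard transform also appears in the query lower bounds of \cite{CHKO26}.

\paragraph{Putting it together.}
Lemma~\ref{thm:size} and Theorem~\ref{thm:accuracy} give Theorem~\ref{thm:cover}.
Substituting it into Imported Theorem~\ref{thm:dudley} gives Theorem~\ref{thm:main}.

\section{Analysis}

Section~\ref{sec:accuracy} proves Theorem~\ref{thm:accuracy}, Section~\ref{sec:cover} proves Theorems~\ref{thm:cover} and~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
The preliminary lemmas are proved in Appendix~\ref{sec:deferred}.

\subsection{Analysis of accuracy}\label{sec:accuracy}

Fix $\bv{x}$.
Let $\mathcal{G}_j$ denote all random choices made in layers $0,\ldots,j$, with $\mathcal{G}_{-1}$ trivial.
Given $\mathcal{G}_{j-1}$, the vector $\hat{\bv{g}}_j$ is fixed, and the pairs $(c_{j,i},a_{j,i})$ are independent and identically distributed.
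We track the two quantities
\[
E_j:=\E\|\hat{\bv{g}}_j-\bv{g}_j\|^2,\qquad V_j:=\E[a_{j,1}^2].
\]

\subsubsection{Preliminary lemmas}

The first lemma concerns one wire, and the second concerns one neuron.

\begin{lemma}\label{thm:wire}
Let $1\le j\le L-1$.
Given $\mathcal{G}_{j-1}$, the value $Z$ of a wire into neuron $c$ of layer $j$ has mean $(\hat{\bv{g}}_j)_c/\sqrt{p_j(c)}$.
Its conditional second moment $\tau_j(c)$ satisfies
\[
\E\Big[\sum_cp_j(c)\,\tau_j(c)\Big]\le3\rho_j^2V_{j-1}.
\]
Moreover, when $c\sim p_j$, the rounded weight of the wire satisfies $\E[w^2]\le3\rho_j^2$.
\end{lemma}

\begin{lemma}\label{thm:neuron}
Let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$.
Let $Z_1,Z_2,\ldots$ be independent and identically distributed, with mean $\mu$ and second moment $\tau$.
Form $a$ from them as in Algorithm~\ref{alg:main}, with batch size $R$ and an independent level $\ell$.
For every $g\in\R$,
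\[
\big(\E[a]-\varphi(g)\big)^2\le(\mu-g)^2+\frac{\tau}{2^JR},
\qquad
\E[a^2]\le2\mu^2+\frac{2(J+1)\tau}{R}.
\]
\end{lemma}

In the first inequality, $(\mu-g)^2$ has coefficient one and there is no cross term.
As a result, the errors of different layers add in squares, even though $\sigma$ need not be smooth.

\subsubsection{Main bound}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
For $0\le j\le L-1$, let $\bar{\bv{h}}_j:=\E[\bv{y}_j\mid\mathcal{G}_{j-1}]$.
Since $\bv{y}_j-\bar{\bv{h}}_j$ has conditional mean zero and $\|\bv{W}_{j+1}\|\le1$,
\begin{equation}\label{eqn:split}
E_{j+1}\le\underbrace{\E\|\bar{\bv{h}}_j-\bv{h}_j\|^2}_{\text{bias}}
+\underbrace{\E\|\bv{W}_{j+1}(\bv{y}_j-\bar{\bv{h}}_j)\|^2}_{\text{noise}} .
\end{equation}

\paragraph{Bounding the noise.}
The vector $\bv{W}_{j+1}\bv{y}_j$ is an average of $C_j$ conditionally independent and identically distributed terms.
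By \eqref{eqn:p},
\begin{equation}\label{eqn:noise}
\E\|\bv{W}_{j+1}(\bv{y}_j-\bar{\bv{h}}_j)\|^2
\le\frac1{C_j}\,\E\left[a_{j,1}^2\frac{\|\bv{W}_{j+1}\bv{e}_{c_{j,1}}\|^2}{p_j(c_{j,1})}\right]
\le\frac{2\rho_{j+1}^2V_j}{C_j}.
\end{equation}

\paragraph{Bounding the bias.}
We have $\bar{\bv{h}}_0=\bv{x}=\bv{h}_0$. For $j\ge1$,
\[
(\bar{\bv{h}}_j)_c=\sqrt{p_j(c)}\;\E[a_{j,1}\mid\mathcal{G}_{j-1},\,c_{j,1}=c],
\qquad
(\bv{h}_j)_c=\sqrt{p_j(c)}\;\varphi_{j,c}\Big((\bv{g}_j)_c\big/\sqrt{p_j(c)}\Big).
\]
Lemmas~\ref{thm:wire} and~\ref{thm:neuron} therefore give
\[
(\bar{\bv{h}}_j-\bv{h}_j)_c^2\le(\hat{\bv{g}}_j-\bv{g}_j)_c^2+\frac{p_j(c)\,\tau_j(c)}{2^JR_j}.
\]
Summing over $c$, taking expectations, and using $R_j\ge12\rho_j^2$, we obtain
\begin{equation}\label{eqn:bias}
\E\|\bar{\bv{h}}_j-\bv{h}_j\|^2\le E_j+\frac{V_{j-1}}{4\cdot2^J}.
\end{equation}

\paragraph{Bounding the second moment.}
We have $V_0=\|\bv{x}\|^2\le1$.
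For $j\ge1$, average the second inequality of Lemma~\ref{thm:neuron} over $c\sim p_j$ and over $\mathcal{G}_{j-1}$.
Using $\|\bv{g}_j\|\le1$ and the choice of $R_j$,
\begin{equation}\label{eqn:moment}
V_j\le2\,\E\|\hat{\bv{g}}_j\|^2+\frac{6(J+1)\rho_j^2}{R_j}V_{j-1}
\le4+4E_j+\frac12V_{j-1}.
\end{equation}

\paragraph{Finishing up.}
We show by induction on $j=1,\ldots,L$ that $V_0,\ldots,V_{j-1}\le16$ and
\begin{equation}\label{eqn:induction}
E_j\le\frac{\eps^2}{2}\left(\frac{j-1}{L}+\frac1S\sum_{k=1}^j\rho_{k-1}\rho_k\right)\le\eps^2 .
\end{equation}
By \eqref{eqn:params}, $32\rho_{j+1}^2/C_j\le\eps^2\rho_j\rho_{j+1}/(2S)$ and $4/2^J\le\eps^2/(2L)$.
The case $j=1$ follows from \eqref{eqn:split} and \eqref{eqn:noise}.
Suppose the claim holds for some $j<L$.
Then \eqref{eqn:moment} gives $V_j\le4+4+8=16$.
Substituting \eqref{eqn:noise} and \eqref{eqn:bias} into \eqref{eqn:split},
\[
E_{j+1}\le E_j+\frac4{2^J}+\frac{32\rho_{j+1}^2}{C_j}
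\le E_j+\frac{\eps^2}{2L}+\frac{\eps^2\rho_j\rho_{j+1}}{2S}.
\]
This is \eqref{eqn:induction} for $j+1$.
The case $j=L$ is the theorem.
\end{proof}

\subsection{Analysis of description length}\label{sec:cover}

\subsubsection{Preliminary lemma}

\begin{lemma}\label{thm:code}
Suppose $d\le m$.
For each $f\in\mathcal{F}$, there are distributions $p_j$ satisfying \eqref{eqn:p} for which the random choices of Algorithm~\ref{alg:main} can be summarized by a binary string of expected length at most
\[
N_\eps:=\const\cdot\frac{S^2}{\eps^2}\big(\Lambda^3+\log(mH_\sigma)\big).
\]
The string determines the map $\bv{x}\mapsto(a_{L-1,1},\ldots,a_{L-1,C_{L-1}})$, through a decoding rule that does not depend on $f$.
\end{lemma}

\subsubsection{Main bound}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix $f\in\mathcal{F}$, and run Algorithm~\ref{alg:main} on $\bv{x}_1,\ldots,\bv{x}_m$ with the same random choices.
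Write $C=C_{L-1}$.
Let $\bv{z}_i\in\R^C$ have entries $a_{L-1,k}/\sqrt C$, computed on input $\bv{x}_i$.
Let $\bv{M}\in\R^{K\times C}$ have $k$-th column
\[
\bv{W}_L\bv{e}_{c_{L-1,k}}\big/\sqrt{C\,p_{L-1}(c_{L-1,k})}.
\]
Then $\bv{M}\bv{z}_i$ equals $\bv{W}_L\bv{y}_{L-1}$ on input $\bv{x}_i$, and $\|\bv{M}\|_\F^2\le2\rho_L^2$ by \eqref{eqn:p}.
By Theorem~\ref{thm:accuracy}, Lemma~\ref{thm:code}, and Markov's inequality, each of the following fails with probability at most $1/4$:
\[
\frac1m\sum_i\|\bv{M}\bv{z}_i-f(\bv{x}_i)\|^2\le4\eps^2,\qquad
\frac1m\sum_i\|\bv{z}_i\|^2\le64,\qquad
\text{the string has length at most }4N_\eps .
\]Fix an outcome for which all three hold.

There are at most $2^{4N_\eps+1}$ such strings, and each determines $\bv{z}_1,\ldots,\bv{z}_m$.
For each string, apply Imported Theorem~\ref{thm:zhang} to the unit vectors $\bv{e}_k\bv{z}_i^\T/\|\bv{z}_i\|$ in the Frobenius inner product, where $k\le K$ and $\bv{z}_i\ne\bv{0}$.
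This gives a set of tuples $(\bv{u}_i)_{i\le m}$, the logarithm of whose size is at most
\[
\const\cdot\rho_L^2\eps^{-2}\log(2mK\rho_L/\eps).
\]
For every $\bv{M}$ with $\|\bv{M}\|_\F^2\le2\rho_L^2$, some tuple in this set has $\|\bv{M}\bv{z}_i-\bv{u}_i\|_\infty\le\eps\|\bv{z}_i\|$ for all $i$.
Let $\mathcal{N}$ be the union of these sets over all strings.
Since $\rho_L\le S$, it has the stated size.
By the triangle inequality, the root mean square of $\|f(\bv{x}_i)-\bv{u}_i\|_\infty$ is at most $2\eps+8\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inputs lie in a subspace of dimension at most $m$.
Restricting $\bv{W}_1$ to this subspace increases neither of its norms, so we may assume $d\le m$.
Let
\[
T:=\big\{\big(\psi_i(f(\bv{x}_i))-\psi_i(\bv{0})\big)_{i\le m}:f\in\mathcal{F}\big\}\subset[-1,1]^m .
\]
This set contains $\bv{0}$, and its Rademacher complexity is $\Rad$.
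In particular $\Rad\le1$, so we may assume $S\le\sqrt m$.
For $u\in[m^{-1/2},1]$, apply Theorem~\ref{thm:cover} with $\eps=u/10$.
Then $\Lambda\le\const\cdot\log m$.
Since the $\psi_i$ are $1$-Lipschitz,
\[
\sqrt{\log N(u)}\le\const\cdot\frac Su\sqrt{\log^3(m)+\log(KH_\sigma)} .
\]
Imported Theorem~\ref{thm:dudley} with $\alpha=m^{-1/2}$ completes the proof.
\end{proof}

\subsection{Analysis of the lower bound}\label{sec:lower}

Let $t$ be the largest integer with $2^{t^2}+1\le\rho^2$.
Set $q:=2^t$ and $D:=q^t$, and let $\mathbb{F}$ be the field with $q$ elements.
Fix a nonzero $\mathbb{F}_2$-linear map $\Tr:\mathbb{F}\to\mathbb{F}_2$.
Let $\mathcal{P}$ be the space of polynomials on $\mathbb{F}^t$ of total degree at most $q-2$.
Given $P_1,\ldots,P_D\in\mathcal{P}$, define a $D\times D$ sign matrix $\bv{Y}$ by
\[
Y_{z,b}:=(-1)^{\Tr P_b(z)},\qquad z\in\mathbb{F}^t,\quad b\in\{1,\ldots,D\}.
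\]
Identify the additive group of $\mathbb{F}^t$ with $\mathbb{F}_2^{t^2}$, and let $U_{v,z}:=(-1)^{v\cdot z}/\sqrt D$ define the orthogonal Hadamard matrix $\bv{U}$.
For $u\in\mathbb{F}^t$, put $\boldsymbol{\chi}_u:=\sqrt D\,\bv{U}\bv{e}_u$, a vector of signs.
Orthogonality of characters gives
\begin{equation}\label{eqn:shift}
\big(\bv{U}(\boldsymbol{\chi}_u\odot\bv{U}\bv{v})\big)_z=v_{z+u}\qquad\text{for all }\bv{v}\in\R^D .
\end{equation}

\subsubsection{Preliminary lemmas}

\begin{lemma}\label{thm:rm}
There is a set $I\subset\mathbb{F}^t$ with $|I|\ge D/(2t)^t$ such that restriction to $I$ is a bijection from $\mathcal{P}$ to $\mathbb{F}^I$.
Moreover, for all $u,z\in\mathbb{F}^t$ and all $b$,
\begin{equation}\label{eqn:decode}
\prod_{\lambda\in\mathbb{F}\setminus\{0\}}Y_{u+\lambda z,\,b}=Y_{u,b}.
\end{equation}
\end{lemma}

\begin{lemma}\label{thm:good}
Let $P_1,\ldots,P_D$ be independent and uniform in $\mathcal{P}$, and let $t$ be larger than an absolute constant.
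With probability at least $1/2$,
\begin{equation}\label{eqn:good}
\|\bv{Y}\|\le\const\cdot\sqrt D\qquad\text{and}\qquad\max_{v,b}|(\bv{U}\bv{Y})_{v,b}|\le2\sqrt q .
\end{equation}
\end{lemma}

\subsubsection{Main bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose $\bv{Y}$ satisfies \eqref{eqn:good}.
We build a network of depth three that outputs $Y_{u,b}$ on the input $\bv{x}_{u,b}:=(\bv{e}_b,\bv{U}\bv{e}_u,1)$, which has norm $\sqrt3$.

\paragraph{The first layer.}
Let $\bv{W}_1$ map $(\bv{x}',\bv{x}'',x^0)$ to $(\bv{r},-\bv{r},x^0)$, where
\[
\bv{r}:=\bv{U}\bv{Y}\bv{x}'/\sqrt D+2\sqrt q\,\bv{x}''.
\]
Then $\|\bv{W}_1\|\le\const\cdot\sqrt q$, and $\bv{W}_1$ has rank at most $D+1$.
Write $(\bv{h}^+,\bv{h}^-,h^0)$ for the output of the activation, and set $\eta:=2\sqrt{q/D}$ and $\bv{v}:=\bv{Y}\bv{e}_b/\sqrt D$.
On input $\bv{x}_{u,b}$ we have $h^0=1$ and $\bv{r}=\bv{U}\bv{v}+\eta\boldsymbol{\chi}_u$.
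By \eqref{eqn:good}, $\|\bv{U}\bv{v}\|_\infty\le\eta$, so
\[
\bv{h}^++\bv{h}^-=|\bv{r}|=\eta\bv{1}+\boldsymbol{\chi}_u\odot\bv{U}\bv{v}.
\]
By \eqref{eqn:shift}, the vector $\bv{w}:=\bv{U}(\bv{h}^++\bv{h}^--\eta h^0\bv{1})$ therefore has entries $w_z=Y_{u+z,b}/\sqrt D$.
The linear map from $(\bv{h}^+,\bv{h}^-,h^0)$ to $\bv{w}$ has norm at most $\const\cdot\sqrt q$.

\paragraph{The second and third layers.}
Let $\theta_k:=2k-q-1$.
For $z\in\mathbb{F}^t$ and $0\le k\le q-1$, give neuron $(z,k)$ of the second layer the preactivation
\[
\sum_{\lambda\ne0}w_{\lambda z}-\theta_kh^0/\sqrt D .
\]
The sum over $\lambda$ is a sum of $q-1$ permutation matrices applied to $\bv{w}$, and it is repeated $q$ times.
Hence $\|\bv{W}_2\|\le\const\cdot q^2$.
The matrix $\bv{W}_2$ factors through $(\bv{w},h^0)$, so its rank is at most $D+1$.

The quantity $\Sigma_z:=\sqrt D\sum_{\lambda\ne0}w_{\lambda z}$ is a sum of $q-1$ signs.
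It equals $\theta_k$ for some $1\le k\le q$, and then exactly $q-k$ of the signs are negative, so their product is $(-1)^k$.
Let $\zeta$ be the piecewise linear function with $\zeta(\theta_0)=0$ and $\zeta(\theta_k)=(-1)^k$ for $1\le k\le q$.
By \eqref{eqn:decode}, $\zeta(\Sigma_z)=Y_{u,b}$ for every $z$.
On $[\theta_0,\theta_q]$ we can write
\[
\zeta(y)=\sum_{k=0}^{q-1}\alpha_k\ReLU(y-\theta_k),\qquad|\alpha_k|\le2.
\]
Give neuron $(z,k)$ the output weight $\alpha_k/\sqrt D$.
Then $\|\bv{W}_3\|\le2\sqrt q$, and the output is $D^{-1}\sum_z\zeta(\Sigma_z)=Y_{u,b}$.

\paragraph{Normalizing.}
Divide the input by $\sqrt3$, and divide each matrix by the bound above on its norm.
Each Frobenius norm is now at most $\sqrt{D+1}\le\rho$, and each width is at most $qD\le\rho^3$.
If $L>3$, replace $\bv{W}_3$ by the two rows $\pm\bv{W}_3/\sqrt2$, continue with $2\times2$ identity matrices, and end with $(1,-1)/\sqrt2$.
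This halves the output.
In either case we obtain a network in $\mathcal{F}$ that outputs $\gamma Y_{u,b}$ on $\bv{x}_{u,b}/\sqrt3$, where $\gamma=\const/q^3$ does not depend on $\bv{Y}$.

\paragraph{Finishing up.}
Let $N:=D|I|\le\rho^4\le m$.
Take $n:=\lfloor m/N\rfloor\ge m/(2N)$ copies of each input $\bv{x}_{u,b}/\sqrt3$ with $u\in I$, and let the remaining inputs be zero.
Let $T_{u,b}$ be the sum of the $\xi_i$ over the copies of one input.
Break ties at random, so that the signs of the $T_{u,b}$ are independent, uniform, and independent of the $|T_{u,b}|$.

Choose each $P_b$ uniformly subject to $Y_{u,b}=\operatorname{sign}(T_{u,b})$ for all $u\in I$.
By Lemma~\ref{thm:rm}, the $P_b$ are then independent and uniform in $\mathcal{P}$, and they are independent of the $|T_{u,b}|$.
Use the network above when \eqref{eqn:good} holds, and the zero network otherwise.
By Lemma~\ref{thm:good} and the bound $\E|T_{u,b}|\ge\sqrt{n/2}$,
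\[
\Rad\ge\frac\gamma{2m}\,N\sqrt{n/2}\ge\frac\gamma4\sqrt{\frac Nm}\ge\const\cdot\frac{D}{q^3(2t)^{t/2}\sqrt m}.
\]
Maximality of $t$ gives $D\ge\rho^22^{-2t-2}$.
The right side is thus at least $\rho^22^{-\const\cdot t\log t}/\sqrt m$, and $t\le\const\cdot\sqrt{\log\rho}$.
\end{proof}

\section{Outlook}

Theorems~\ref{thm:main} and~\ref{thm:lower} show that, at any fixed depth $L\ge3$, ReLU networks of stable rank $\rho^2$ have worst-case complexity $\Gamma\rho^2/\sqrt m$, up to factors of $\rho^{o(1)}$ and $\log^{5/2}m$.
They do not determine the dependence on the depth: the upper bound is linear in $L$, while the lower bound does not grow with $L$.
Unlike \cite{BFT17}, our bound also does not allow the weights to be measured from nonzero reference matrices.
Such an extension would be needed to treat residual networks, whose identity connections have large stable rank.

\appendix

\section{Deferred proofs}\label{sec:deferred}

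\subsection{Basic facts}

\begin{imptheorem}[Theorem 4 in \cite{Zha02}]\label{thm:zhang}
Let $\bv{v}_1,\ldots,\bv{v}_n$ be vectors of norm at most one in a Euclidean space, and let $0<\eps\le A$.
The set $\{(\langle\bv{w},\bv{v}_i\rangle)_{i\le n}:\|\bv{w}\|\le A\}$ has an $\eps$-cover in $\|\cdot\|_\infty$ of size at most $\exp(\const\cdot A^2\eps^{-2}\log(2nA/\eps))$.
\end{imptheorem}

The first statement below is Khintchine's inequality.
The second follows by integrating the tail bound of Theorem 4.4.5 in \cite{Ver18}.

\begin{imptheorem}\label{thm:signs}
Let $\bv{G}$ be a $D\times D$ matrix of independent uniform signs, and let $k\le D$ be a positive even integer.
Then $\E[(\bv{v}^\T\bv{G}\bv{e}_b)^k]\le k^{k/2}$ for every unit vector $\bv{v}$, and $\E\|\bv{G}\|^k\le(\const\cdot\sqrt D)^k$.
\end{imptheorem}

\subsection{Proofs of accuracy bounds}

\begin{proof}[Proof of Lemma~\ref{thm:wire}]
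Write $C=C_{j-1}$, $c_i=c_{j-1,i}$, and $a_i=a_{j-1,i}$.
Rounding preserves the mean, so the wire has conditional mean
\[
\frac1C\sum_i\omega_j(c,c_i)\,a_i=\frac{(\bv{W}_j\bv{y}_{j-1})_c}{\sqrt{p_j(c)}}.
\]
Rounding adds at most $1/4$ to the second moment of a weight.
For every fixed $c'$, \eqref{eqn:p} gives
\[
\sum_cp_j(c)\Big(\omega_j(c,c')^2+\frac14\Big)=\frac{\|\bv{W}_j\bv{e}_{c'}\|^2}{p_{j-1}(c')}+\frac14\le3\rho_j^2 .
\]
This proves the bound on $\E[w^2]$.
It also gives $\sum_cp_j(c)\tau_j(c)\le3\rho_j^2\cdot\frac1C\sum_ia_i^2$, and the right side has expectation $3\rho_j^2V_{j-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thm:neuron}]
Define $\bar Z_k$ for all $0\le k\le J$ from the infinite sequence $Z_1,Z_2,\ldots$, and write $a=\varphi(\bar Z_0)+\Delta$.
Averaging over $\ell$ produces a telescoping sum:
\[
\E[a]=\E[\varphi(\bar Z_0)]+\sum_{k=1}^J\E[\varphi(\bar Z_k)-\varphi(\bar Z_{k-1})]=\E[\varphi(\bar Z_J)].
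\]
By Jensen's inequality and the Lipschitz property,
\[
\big(\E[a]-\varphi(g)\big)^2\le\E[(\bar Z_J-g)^2]\le(\mu-g)^2+\frac\tau{2^JR}.
\]
Next, $\bar Z_k-\bar Z_{k-1}$ is half the difference of two independent averages of $2^{k-1}R$ terms.
Its second moment is therefore at most $\tau/(2^kR)$, and
\[
\E[\Delta^2]\le\sum_{k=1}^J2^{-k}\cdot4^k\cdot\frac\tau{2^kR}=\frac{J\tau}R .
\]
Also $\E[\varphi(\bar Z_0)^2]\le\E[\bar Z_0^2]\le\mu^2+\tau/R$.
The second claim follows from $a^2\le2\varphi(\bar Z_0)^2+2\Delta^2$.
\end{proof}

\subsection{Proof of the encoding bound}

\begin{proof}[Proof of Lemma~\ref{thm:code}]
Let $n_0=d$, and let $n_j=H$ for $j\ge1$.
The numbers $\pi_c:=\|\bv{W}_{j+1}\bv{e}_c\|^2/\rho_{j+1}^2$ sum to at most one.
Layer $j$ has at most $n_j$ neurons, so the integers $\lfloor n_j\pi_c\rfloor+1$ sum to at most $2n_j$.
Increase one of them until the sum equals $2n_j$, and divide by $2n_j$.
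The resulting $p_j$ satisfies \eqref{eqn:p}, and its values lie in a fixed set of size $2n_j$.

The string lists the following items, layer by layer.
\begin{itemize}
\item For each sampled input coordinate $c$, it records $c$ and $p_0(c)$. This takes $\const\cdot\log m$ bits, since $d\le m$.
\item For each sampled hidden neuron $c$, it records the level $\ell$, in $\const\cdot\Lambda$ bits. If $\sigma$ is not homogeneous, it also records $p_j(c)$, in $\lceil\log_2(2H)\rceil$ bits. This determines $\varphi_{j,c}$.
\item For each wire, it records the index $i'$, in $\lceil\log_2C_{j-1}\rceil\le\const\cdot\Lambda$ bits. It also records the integer $w$, using a prefix-free code with $\const\cdot\log(2+|w|)$ bits.
\end{itemize}
These items and the parameters of the class suffice to compute every $a_{j,i}$ from $\bv{x}$.

The level of a neuron, which fixes its number of wires, is independent of $c$ and of the individual wires.
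By Lemma~\ref{thm:wire} and Jensen's inequality, each weight therefore takes $\const\cdot\log(2+2\rho_j)\le\const\cdot\Lambda$ bits in expectation, whatever the level.
Multiplying by the counts in Lemma~\ref{thm:size} gives the result.
\end{proof}

\subsection{Proofs for the lower bound}

\begin{proof}[Proof of Lemma~\ref{thm:rm}]
Polynomials in $\mathcal{P}$ have degree below $q$ in each variable, so distinct polynomials define distinct functions.
The point evaluations therefore span the dual of $\mathcal{P}$.
Let $I$ index a basis among them. Then
\[
|I|=\dim\mathcal{P}=\binom{q-2+t}{t}\ge\frac{(q/2)^t}{t^t}=\frac D{(2t)^t}.
\]
The map $\lambda\mapsto P_b(u+\lambda z)$ is a polynomial of degree at most $q-2$.
Since $\sum_{\lambda\in\mathbb{F}}\lambda^k=0$ for $0\le k\le q-2$, its values sum to zero.
In characteristic two, this says $\sum_{\lambda\ne0}P_b(u+\lambda z)=P_b(u)$.
Applying $\Tr$ gives \eqref{eqn:decode}.
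\end{proof}

\begin{proof}[Proof of Lemma~\ref{thm:good}]
Given at most $q-1$ distinct points, a product of at most $q-2$ affine functions can be chosen to vanish at all of them except any prescribed one.
Hence the values of a uniform $P\in\mathcal{P}$ at these points are independent and uniform.
It follows that any $q-1$ entries of $\bv{Y}$ are independent uniform signs.

Let $k:=q-2$, which is even and at most $D$.
Every polynomial of degree $k$ in the entries of $\bv{Y}$ has the same expectation as it does for the matrix $\bv{G}$ of Imported Theorem~\ref{thm:signs}.
Thus $\E[(\bv{U}\bv{Y})_{v,b}^k]\le q^{k/2}$, and
\[
\E\|\bv{Y}\|^k\le\E\operatorname{tr}\big((\bv{Y}^\T\bv{Y})^{k/2}\big)=\E\operatorname{tr}\big((\bv{G}^\T\bv{G})^{k/2}\big)\le D\,(\const\cdot\sqrt D)^k .
\]
By Markov's inequality and a union bound, \eqref{eqn:good} fails with probability at most $(D+D^2)2^{-k}$.
Since $D=2^{t^2}$ and $k=2^t-2$, this is at most $1/2$ for large $t$.
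\end{proof}

\end{document}
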